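\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Epic subalgebras of lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subalgebra $\mathbf{A}$ of $\mathbf{B}$ is epic in a variety $\mathcal{V}$ when homomorphisms from $\mathbf{B}$ into members of $\mathcal{V}$ are determined by their restrictions to $A$. We prove that the variety of all lattice-ordered groups has no proper epic subalgebras; that is, every epimorphism of lattice-ordered groups is surjective. We then show that, of the continuum many varieties of lattice-ordered groups, exactly three have surjective epimorphisms: the trivial variety, the normal-valued variety, and the variety of all lattice-ordered groups. Both results use Campercholi's description of epic subalgebras by primitive positive functions. As a consequence, it is decidable whether a finite set of identities defines a variety of lattice-ordered groups with surjective epimorphisms.
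\end{abstract}

\maketitle

\section{Introduction}

A \emph{lattice-ordered group}, or \emph{$\ell$-group}, is a group with a lattice order that is preserved by multiplication on both sides. Given $\ell$-groups $\mathbf{A}\leq\mathbf{B}$ in a variety $\mathcal{V}$, call $\mathbf{A}$ \emph{epic} in $\mathbf{B}$ if no two distinct homomorphisms from $\mathbf{B}$ into a member of $\mathcal{V}$ agree on $A$. The epimorphisms of $\mathcal{V}$ are all surjective exactly when this forces $\mathbf{A}=\mathbf{B}$. Campercholi \cite{Cam} showed that $\mathbf{A}$ is epic in $\mathbf{B}$ if and only if each element of $B$ can be reached from $A$ by a partial function with a primitive positive definition in $\mathcal{V}$. Two examples show what such functions can do in $\ell$-groups. The formula
\[
y^{2}=x
\]
defines a function in the abelian $\ell$-groups, and so $2\mathbb{Z}$ is epic in $\mathbb{Z}$ in that variety. It does not define a function in all $\ell$-groups, where an element can have many square roots. The formula
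\[
x\wedge y=u\ \&\ x\vee y=v
\]
defines the relative complement $y$ in every distributive lattice, and hence in every $\ell$-group. Among lattices this function produces proper epic sublattices. Among $\ell$-groups it produces nothing, because the formula implies $y=ux^{-1}v$.

Our main result, Theorem \ref{thm:main}, says that epimorphisms are surjective in the variety $\mathcal{LG}$ of all $\ell$-groups and in the variety $\mathcal{N}$ of normal-valued $\ell$-groups. The proof is a reduction to the second example: an epic subalgebra in either variety turns out to be epic already as a distributive lattice. Every other nontrivial variety behaves like the first example, since it admits a definable root function on a suitable domain. Thus exactly three varieties of $\ell$-groups have surjective epimorphisms (Theorem \ref{thm:classification}), out of continuum many (see \cite{KM}).

Epimorphisms of $\ell$-groups have been studied since the 1970s, chiefly in commutative settings; see Pedersen \cite{Ped}, Anderson and Conrad \cite{AC}, and Ball and Hager \cite{BH}. The square root example settles the question for every variety of representable $\ell$-groups (subdirect products of totally ordered groups). To our knowledge it had not been settled for $\mathcal{LG}$ or $\mathcal{N}$, and no classification was known. For groups and for lattices one deduces surjectivity of epimorphisms from strong amalgamation (see \cite{KMPT}), but that route is closed here. Pierce \cite{Pie} proved that $\mathcal{LG}$ lacks the amalgamation property, and Gurchenkov extended this to every nonrepresentable variety (see \cite{BGKM,FS}). The question also has a logical reading. By a theorem of Blok and Hoogland \cite[Thm.~3.17]{BlH}, our classification determines which axiomatic extensions of the logic of $\ell$-groups have the infinite Beth property.

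Section \ref{sec:prelim} collects the results we quote and fixes notation. In Section \ref{sec:main} we prove the main theorem and examine the primitive positive functions of $\mathcal{LG}$ and $\mathcal{N}$. These are always piecewise group words, but they need not be terms. Section \ref{sec:other} constructs proper epic subalgebras in the remaining varieties, and ends with an algorithm that decides surjectivity of epimorphisms from a finite set of defining identities (Corollary \ref{cor:decidable}).

\section{Preliminaries and Notation}\label{sec:prelim}

Algebras are written in boldface and their universes in italics. Subalgebras and homomorphisms of $\ell$-groups refer to the language $\{\cdot,{}^{-1},e,\wedge,\vee\}$. We write $\mathcal{D}$ for the variety of distributive lattices, with no bounds in the language.

\begin{defn}
Let $\mathbf{A}\leq\mathbf{B}$ belong to a variety $\mathcal{V}$. We write $\mathbf{A}\leq_{e}\mathbf{B}$ in $\mathcal{V}$, and call $\mathbf{A}$ an \emph{epic subalgebra} of $\mathbf{B}$, if any two homomorphisms $\mathbf{B}\rightarrow\mathbf{C}$ with $\mathbf{C}\in\mathcal{V}$ that agree on $A$ are equal.
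\end{defn}

A homomorphism is an epimorphism of $\mathcal{V}$ just when its image is an epic subalgebra of its codomain. A \emph{primitive positive} (p.p.) formula is an existentially quantified finite conjunction of equations. Lattice inequalities count as equations. A formula $\varphi(\bar{x},y)$ \emph{defines a function} in $\mathcal{V}$ if
\[
\mathcal{V}\vDash\varphi(\bar{x},y)\ \&\ \varphi(\bar{x},z)\rightarrow y=z,
\]
and then $[\varphi]^{\mathbf{B}}$ denotes the partial function it defines in $\mathbf{B}\in\mathcal{V}$. Homomorphisms preserve p.p.\ formulas. So if $\varphi$ is p.p., two homomorphisms into a member of $\mathcal{V}$ that agree on $\bar{a}$ also agree on $[\varphi]^{\mathbf{B}}(\bar{a})$. We use Campercholi's theorem in the following form; an earlier result of this kind is due to Bacsich \cite{Bac}.

\begin{thm}[{\cite[Thm.~5]{Cam}}]\label{thm:cam}
Let $\mathbf{A}\leq\mathbf{B}$ belong to a variety $\mathcal{V}$. T.f.a.e.:
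\begin{enumerate}
\item $\mathbf{A}\leq_{e}\mathbf{B}$ in $\mathcal{V}$.
\item Each $b\in B$ equals $[\varphi]^{\mathbf{B}}(\bar{a})$ for some tuple $\bar{a}$ from $A$ and some p.p.\ formula $\varphi$ that defines a function in $\mathcal{V}$.
\end{enumerate}
\end{thm}

The standard facts on $\ell$-groups recalled next can be found in \cite{Dar,KM}. The lattice reduct of an $\ell$-group is distributive. Put $|g|:=g\vee g^{-1}$ and $g^{h}:=h^{-1}gh$. Since $x(x\wedge y)^{-1}y=x(x^{-1}\vee y^{-1})y=x\vee y$, every $\ell$-group satisfies
\begin{equation}\label{eq:complement}
y=(x\wedge y)\,x^{-1}(x\vee y).
\end{equation}
Every term can be effectively rewritten as a finite join of finite meets of group words.

The order automorphisms of a chain $\Omega$, acting on the right and ordered pointwise, form an $\ell$-group $\Aut(\Omega)$. A \emph{$\mathbf{B}$-chain} is a chain $\Omega$ together with a homomorphism $\mathbf{B}\rightarrow\Aut(\Omega)$. It is \emph{faithful} if this homomorphism is injective. By Holland's theorem \cite{Hol63}, every $\ell$-group has a faithful chain. The stabilizer of a point of a $\mathbf{B}$-chain is a convex subalgebra of $\mathbf{B}$, and the elements that map a given subset onto itself form a subalgebra. We write $\supp g$ for the set of points moved by $g$.

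A proper convex subalgebra $P$ of $\mathbf{B}$ is \emph{prime} if $u\wedge v\notin P$ whenever $u,v\geq e$ lie outside $P$. Its right cosets then form a $\mathbf{B}$-chain, where $Pg\leq Ph$ means that $g\leq qh$ for some $q\in P$. The minimal primes intersect in $\{e\}$. A \emph{value} is a convex subalgebra that is maximal with respect to omitting some element. A value $P$ is prime, and there is a least convex subalgebra $P^{*}$ properly containing it. An $\ell$-group is \emph{normal-valued} if each value $P$ is normal in $P^{*}$. These $\ell$-groups form a variety $\mathcal{N}$ \cite{Wol}, which contains all abelian $\ell$-groups.

Order $\mathbb{Z}^{n}$ by comparing the last coordinate at which two tuples differ. The \emph{$n$-th wreath power} of $\mathbb{Z}$ is the subalgebra $\mathbf{U}_{n}$ of $\Aut(\mathbb{Z}^{n})$ consisting of the maps
\begin{equation}\label{eq:wreath}
(k_{1},\dots,k_{n})\mapsto\bigl(k_{i}+f_{i}(k_{i+1},\dots,k_{n})\bigr)_{1\leq i\leq n},
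\end{equation}
where the functions $f_{i}:\mathbb{Z}^{n-i}\rightarrow\mathbb{Z}$ are arbitrary.

\begin{thm}\label{thm:N}
The variety $\mathcal{N}$ has the following properties.
\begin{enumerate}
\item \textup{(\cite{Hol76})} It contains every variety of $\ell$-groups other than $\mathcal{LG}$.
\item \textup{(\cite{GHM})} It is closed under extensions: if the kernel and the image of a homomorphism lie in $\mathcal{N}$, so does its domain.
\item \textup{(\cite{GHM})} It is generated by $\{\mathbf{U}_{n}\mid n\geq1\}$.
\end{enumerate}
\end{thm}

We shall need finitely generated substitutes for the $\mathbf{U}_{n}$. Let $\tau_{i}\in U_{n}$ add $1$ to $k_{i}$ when $k_{i+1}=\dots=k_{n}=0$, and fix all other tuples. Let $\mathbf{W}_{n}\leq\mathbf{U}_{n}$ be generated by $\tau_{1},\dots,\tau_{n}$. For distinct $\alpha,\beta\in\mathbb{Z}^{n}$ put $d(\alpha,\beta):=(i,\beta_{i}-\alpha_{i})$, where $i$ is the last coordinate at which they differ, and put $d(\alpha,\alpha):=0$. Call a set of pairs of tuples \emph{coherent} if $d(\alpha,\beta)=d(\alpha',\beta')$ for any two of its members $(\alpha,\alpha')$ and $(\beta,\beta')$.

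\begin{lem}\label{lem:coherent}
The graph of each element of $\mathbf{U}_{n}$ is coherent, and every finite coherent set is contained in the graph of an element of $\mathbf{W}_{n}$. Consequently $\{\mathbf{W}_{n}\mid n\geq1\}$ generates $\mathcal{N}$.
\end{lem}

\begin{proof}
The first assertion is read off from (\ref{eq:wreath}). Given a finite coherent set, put $f_{i}(\alpha_{i+1},\dots,\alpha_{n}):=\alpha'_{i}-\alpha_{i}$ for each of its members $(\alpha,\alpha')$, and let $f_{i}$ be $0$ elsewhere. Coherence makes this well defined. The group generated by $\tau_{i+1},\dots,\tau_{n}$ is transitive on the tails $(k_{i+1},\dots,k_{n})$ and leaves the first $i$ coordinates alone. So the map that adds $1$ to $k_{i}$ on one prescribed tail is a conjugate of $\tau_{i}$ in $\mathbf{W}_{n}$. As the $f_{i}$ have finite support, the map (\ref{eq:wreath}) is a product of such conjugates and their inverses, taken in order of increasing $i$.

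Evaluating a term at a point uses only finitely many pairs from the graphs of its arguments. Hence $\mathbf{W}_{n}$ and $\mathbf{U}_{n}$ satisfy the same identities, and Theorem \ref{thm:N}(3) applies.
\end{proof}

\section{Main Theorem}\label{sec:main}

For an $\ell$-group $\mathbf{B}$, let $X(\mathbf{B})$ be the set of all $I\subseteq B$ such that
\begin{align*}
x\vee y\in I & \iff x\in I\text{ and }y\in I,\\
x\wedge y\in I & \iff x\in I\text{ or }y\in I.
\end{align*}
These are the prime ideals of the lattice reduct, together with $\emptyset$ and $B$. They correspond to the lattice homomorphisms from $\mathbf{B}$ into the two-element chain. By the prime ideal theorem, $x\leq y$ if and only if every $I\in X(\mathbf{B})$ that contains $y$ contains $x$.

We begin with lattice reducts. It is well known that epic extensions in $\mathcal{D}$ are built from relative complements (see \cite{Was}); we include the argument.

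\begin{lem}\label{lem:lattice}
Let $\mathbf{A}\leq\mathbf{B}$ be $\ell$-groups. T.f.a.e.:
\begin{enumerate}
\item The map $I\mapsto I\cap A$ is injective on $X(\mathbf{B})$.
\item The lattice reduct of $\mathbf{A}$ is an epic subalgebra of that of $\mathbf{B}$ in $\mathcal{D}$.
\item $\mathbf{A}=\mathbf{B}$.
\end{enumerate}
\end{lem}

\begin{proof}
The implication (3)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(2) holds because every distributive lattice embeds in a power of the two-element chain.

(2)$\Rightarrow$(3). Fix $b\in B$. By Theorem \ref{thm:cam} for $\mathcal{D}$, the element $b$ is the value of a p.p.\ definable function at a tuple from $A$. Let $F$ be a nonempty finite sublattice of $A$ containing this tuple. Then for $I,J\in X(\mathbf{B})$,
\begin{equation}\label{eq:trace}
I\cap F=J\cap F\quad\text{implies}\quad(b\in I\iff b\in J).
\end{equation}
Take a maximal chain $a_{0}<\dots<a_{n}$ in $F$. If $a_{n}\in I$, then (\ref{eq:trace}) with $J=B$ gives $b\in I$. If $a_{0}\notin I$, then (\ref{eq:trace}) with $J=\emptyset$ gives $b\notin I$. So $a_{0}\leq b\leq a_{n}$.

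For $1\leq i\leq n$ put
\[
c_{i}:=(b\vee a_{i-1})\wedge a_{i},\qquad X_{i}:=\{I\in X(\mathbf{B})\mid a_{i-1}\in I,\ a_{i}\notin I\}.
\]
For $I\in X_{i}$ and $x\in B$ we have $x\in I$ iff $(x\vee a_{i-1})\wedge a_{i}\in I$. When $x\in F$ this last element is $a_{i-1}$ or $a_{i}$, so $I\cap F$ is the same for all $I\in X_{i}$. By (\ref{eq:trace}), $c_{i}$ lies in all members of $X_{i}$ or in none. Since $a_{i-1}\leq c_{i}\leq a_{i}$, the prime ideal theorem gives $c_{i}=a_{i-1}$ in the first case and $c_{i}=a_{i}$ in the second. Thus $c_{i}\in A$.

Now apply (\ref{eq:complement}) with $x=a_{i-1}$ and $y=b\wedge a_{i}$ to get
\[
b\wedge a_{i}=(b\wedge a_{i-1})\,a_{i-1}^{-1}\,c_{i}.
\]
Starting from $b\wedge a_{0}=a_{0}$, induction yields $b=b\wedge a_{n}\in A$.
\end{proof}

Let $b\in B$ and let $F\subseteq B$ be finite and nonempty. The equation
\begin{equation}\label{eq:piecewise}
\bigwedge_{a\in F}|ba^{-1}|=e
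\end{equation}
implies that $\omega b\in\omega F$ for every point $\omega$ of every $\mathbf{B}$-chain. Conversely, (\ref{eq:piecewise}) holds as soon as $\omega b\in\omega F$ for every point of one faithful $\mathbf{B}$-chain. Both statements follow from the fact that $\omega|g|\geq\omega$, with equality iff $\omega g=\omega$.

\begin{defn}
Let $\mathbf{A}\leq\mathbf{B}$. An element $b\in B$ is \emph{piecewise in} $A$ if (\ref{eq:piecewise}) holds for some nonempty finite $F\subseteq A$. If every element of $B$ is piecewise in $A$, we call $\mathbf{B}$ a \emph{piecewise extension} of $\mathbf{A}$.
\end{defn}

The first half of the next proof adapts the classical wreath product argument for epimorphisms of groups.

\begin{lem}\label{lem:orbits}
Let $\mathcal{V}$ be $\mathcal{LG}$ or $\mathcal{N}$, let $\mathbf{A}\leq\mathbf{B}\in\mathcal{V}$, and let $b\in B$. Suppose that any two homomorphisms from $\mathbf{B}$ into a member of $\mathcal{V}$ that agree on $A$ also agree on $b$. Then $b$ is piecewise in $A$.
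\end{lem}

\begin{proof}
We show first that $\omega b\in\omega A$ for every point $\omega$ of every $\mathbf{B}$-chain $\Omega$. Order $\mathbb{Z}\times\Omega$ lexicographically, with the second coordinate dominant. The maps
\[
(k,\alpha)\mapsto(k+f(\alpha),\alpha c)\qquad(f:\Omega\rightarrow\mathbb{Z},\ c\in B)
\]
form a subalgebra $\mathbf{C}$ of $\Aut(\mathbb{Z}\times\Omega)$. Forgetting the first coordinate maps $\mathbf{C}$ onto a homomorphic image of $\mathbf{B}$, with abelian kernel. So $\mathbf{C}\in\mathcal{V}$, by Theorem \ref{thm:N}(2) in the case $\mathcal{V}=\mathcal{N}$.

Let $g:\mathbf{B}\rightarrow\mathbf{C}$ be the homomorphism obtained by taking $f=0$. Let $\chi$ be the characteristic function of $\omega A$, and let $z\in C$ be the map $(k,\alpha)\mapsto(k+\chi(\alpha),\alpha)$. Then $z$ commutes with $g(c)$ iff $\chi(\alpha c)=\chi(\alpha)$ for all $\alpha$. Hence the homomorphisms $g$ and $c\mapsto g(c)^{z}$ agree on $A$. They must agree on $b$, and so $\omega b\in\omega A$.

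Now take $\Omega$ faithful, and suppose $b$ is not piecewise in $A$. Then for each finite $F\subseteq A$ there is $\omega_{F}\in\Omega$ with $\omega_{F}b\notin\omega_{F}F$. Choose an ultrafilter on the set of finite subsets of $A$ that contains $\{F\mid a\in F\}$ for each $a\in A$. The corresponding ultrapower of $\Omega$ is a $\mathbf{B}$-chain, and the point $\omega$ represented by $(\omega_{F})_{F}$ has $\omega b\notin\omega A$. This contradicts the first part.
\end{proof}

The following lemma is needed only for the normal-valued case.

\begin{lem}\label{lem:normal}
A piecewise extension of a normal-valued $\ell$-group is normal-valued.
\end{lem}

\begin{proof}
Let $\mathbf{B}$ be a piecewise extension of $\mathbf{A}\in\mathcal{N}$, and let $P$ be a value of $\mathbf{B}$. The chain $\Lambda:=\{Pk\mid k\in P^{*}\}$ has more than one point, and $P^{*}$ acts transitively on it. Let $\mathbf{H}$ and $\mathbf{G}$ be the images of $P^{*}$ and $A\cap P^{*}$ in $\Aut(\Lambda)$. Note that $\mathbf{G}\in\mathcal{N}$. If $h,k\in P^{*}$ and $Pkh=Pka$, then $a\in P^{*}$. It follows that $\mathbf{H}$ is a piecewise extension of $\mathbf{G}$, and in particular $\mathbf{G}$ is transitive on $\Lambda$. Let $S$ be the stabilizer in $\mathbf{G}$ of the point $\lambda:=P$.

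\begin{claim*}
$S$ is a maximal proper convex subalgebra of $\mathbf{G}$.
\end{claim*}

Let $M\supseteq S$ be a convex subalgebra of $\mathbf{G}$. The sets $\lambda Ma$ with $a\in G$ partition $\Lambda$; call them blocks. They are convex, for if $\lambda m\leq\lambda a\leq\lambda m'$ with $m,m'\in M$, then $(a\vee m)\wedge m'$ lies in $M$ and sends $\lambda$ to $\lambda a$.

The down-sets of $\Lambda$ form an $\mathbf{H}$-chain under inclusion. Since $\mathbf{H}$ is a piecewise extension of $\mathbf{G}$, for each down-set $D$ and each $h\in H$ there is $a\in G$ with $Dh=Da$. So $\mathbf{H}$ permutes the down-sets that are unions of blocks. Two points lie in the same block iff no such down-set separates them, and therefore $\mathbf{H}$ permutes the blocks. The blocks thus form a $P^{*}$-chain, and the stabilizer of $\lambda M$ in $P^{*}$ is a convex subalgebra containing $P$. If it is $P$, then $M=S$. Otherwise it is $P^{*}$, whence $\lambda M=\Lambda$ and $M=G$. The claim follows.

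By the claim, $S$ is a value of $\mathbf{G}$ with $S^{*}=G$. So $S$ is normal in $\mathbf{G}$, and it is trivial because the action is faithful and transitive. Thus $a\mapsto\lambda a$ is an order isomorphism from $G$ onto $\Lambda$, and $\mathbf{G}$ is a totally ordered group without proper nontrivial convex subgroups. By H\"older's theorem we may identify $\Lambda$ with a subgroup of $\mathbb{R}$, and $\mathbf{G}$ with its group of translations.

Let $h\in H$. If $\Lambda$ is cyclic, then $h$ is a translation, like every order automorphism of $\Lambda$. Otherwise $\Lambda$ is dense, and $h$ extends to a homeomorphism of $\mathbb{R}$. The continuous function $t\mapsto th-t$ takes finitely many values on $\Lambda$, so it is constant, and again $h$ is a translation. Hence $\mathbf{H}=\mathbf{G}$. So $P$ is the kernel of the action of $P^{*}$ on $\Lambda$, and it is normal in $P^{*}$.
\end{proof}

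We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\mathcal{V}$ be $\mathcal{LG}$ or $\mathcal{N}$. If $\mathbf{A}\leq_{e}\mathbf{B}$ in $\mathcal{V}$, then $\mathbf{A}=\mathbf{B}$. That is, both varieties have surjective epimorphisms.
\end{thm}

\begin{proof}
We verify condition (1) of Lemma \ref{lem:lattice}. By Lemma \ref{lem:orbits}, $\mathbf{B}$ is a piecewise extension of $\mathbf{A}$.

The group $B$ acts on $X(\mathbf{B})$ by right translation. From $x(g\vee h)^{-1}=xg^{-1}\wedge xh^{-1}$ and its dual we obtain
\[
I(g\vee h)=Ig\cup Ih,\qquad I(g\wedge h)=Ig\cap Ih.
\]
The sets $Ig$ and $Ih$ are comparable. Otherwise, take $x\in Ig\setminus Ih$ and $y\in Ih\setminus Ig$; then $x\vee y$ lies in $I(g\vee h)$ but in neither $Ig$ nor $Ih$. Hence each orbit
\[
O(I):=\{Ib\mid b\in B\}
\]
is a $\mathbf{B}$-chain under inclusion, and so $O(I)=\{Ia\mid a\in A\}$.

Fix $K\in X(\mathbf{A})$, and put
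\[
\Lambda:=\{Ka\mid a\in A\},\qquad S:=\{s\in A\mid Ks=K\}.
\]
As above, $\Lambda$ is an $\mathbf{A}$-chain. Call $I\in X(\mathbf{B})$ \emph{stable} if $I\cap A=K$ and $Is=I$ for all $s\in S$.

\begin{claim*}
At most one member of $X(\mathbf{B})$ is stable.
\end{claim*}

Let $I$ be stable. Since $Ia\cap A=Ka$ for $a\in A$, the map $J\mapsto J\cap A$ sends $O(I)$ onto $\Lambda$. It preserves inclusion and commutes with the action of $A$. It is also injective, because $Ka=Ka'$ gives $a'a^{-1}\in S$ and hence $Ia=Ia'$. Transporting the action of $\mathbf{B}$ along this isomorphism of chains, we get a homomorphism
\[
\rho_{I}:\mathbf{B}\rightarrow\Aut(\Lambda)
\]
that extends the given action of $\mathbf{A}$ on $\Lambda$. This homomorphism determines $I$, since for $b\in B$
\begin{equation}\label{eq:recover}
b\in I\iff e\in Ib^{-1}\cap A\iff e\in K\rho_{I}(b^{-1}).
\end{equation}

Let $\mathbf{G}$ be the image of $\mathbf{A}$ in $\Aut(\Lambda)$. Let $H$ consist of those $h\in\Aut(\Lambda)$ for which there is a finite $F\subseteq G$ with $\lambda h\in\lambda F$ for all $\lambda\in\Lambda$. If $F$ and $F'$ serve for $h$ and $h'$, then $FF'$ serves for $hh'$, the set $F^{-1}$ serves for $h^{-1}$, and $F\cup F'$ serves for $h\vee h'$ and $h\wedge h'$. So $\mathbf{H}$ is a subalgebra and a piecewise extension of $\mathbf{G}$. Thus $\mathbf{H}\in\mathcal{V}$, by Lemma \ref{lem:normal} in the case $\mathcal{V}=\mathcal{N}$.

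Since $\mathbf{B}$ is a piecewise extension of $\mathbf{A}$, every $\rho_{I}$ takes its values in $H$. These homomorphisms agree on $A$, and $\mathbf{A}\leq_{e}\mathbf{B}$, so they are all equal. Now (\ref{eq:recover}) proves the claim.

Finally, let $I\in X(\mathbf{B})$ be arbitrary with $I\cap A=K$, and put
\[
I^{-}:=\bigcap_{s\in S}Is,\qquad I^{+}:=\bigcup_{s\in S}Is.
\]
These are the intersection and the union of a nonempty chain in $X(\mathbf{B})$, so both lie in $X(\mathbf{B})$. Both are stable, and $I^{-}\subseteq I\subseteq I^{+}$. By the claim, $I$ is the unique stable member of $X(\mathbf{B})$. Thus $I$ is determined by $K$, as required.
\end{proof}

The theorem carries over to pseudo MV-algebras, the noncommutative version of MV-algebras.

\begin{cor}
The variety of pseudo MV-algebras has surjective epimorphisms.
\end{cor}

\begin{proof}
By Dvure\v{c}enskij's theorem \cite{Dvu}, passing from $(\mathbf{A},u)$ to the interval $[e,u]$ is an equivalence from the category of $\ell$-groups with a strong unit to that of pseudo MV-algebras. Let $h:(\mathbf{A},u)\rightarrow(\mathbf{B},v)$ be an epimorphism in the former category. Suppose $g,g':\mathbf{B}\rightarrow\mathbf{C}$ agree on $h(A)$. Both take values in the convex subalgebra generated by $g(v)=g'(v)$, which has this element as a strong unit. So $g=g'$, and $h$ is onto by Theorem \ref{thm:main}. If $h(a)\in[e,v]$, then $h(a)=h((a\vee e)\wedge u)$. Hence $h$ maps $[e,u]$ onto $[e,v]$.
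\end{proof}

\subsection{The definable functions}

Lemma \ref{lem:orbits} concerns a single element, so it restricts every p.p.\ definable function.

\begin{cor}\label{cor:words}
Let $\mathcal{V}$ be $\mathcal{LG}$ or $\mathcal{N}$, and let $\varphi(\bar{x},y)$ be a p.p.\ formula that defines a function in $\mathcal{V}$. There are group words $w_{1}(\bar{x}),\dots,w_{k}(\bar{x})$ such that
\[
\mathcal{V}\vDash\varphi(\bar{x},y)\rightarrow|yw_{1}(\bar{x})^{-1}|\wedge\dots\wedge|yw_{k}(\bar{x})^{-1}|=e.
\]
\end{cor}

\begin{proof}
Write $\varphi$ as $\exists\bar{z}\,\alpha(\bar{x},y,\bar{z})$. Let $\mathbf{B}$ be presented in $\mathcal{V}$ by the generators $\bar{x},y,\bar{z}$ and the relations $\alpha$, and let $\mathbf{A}\leq\mathbf{B}$ be generated by $\bar{x}$. By Lemma \ref{lem:orbits}, $y$ is piecewise in $A$. Each element of $A$ is a join of meets of group words in $\bar{x}$, and at each point of a faithful $\mathbf{B}$-chain it agrees with one of these words. So an equation of the stated form holds in $\mathbf{B}$. It then holds for every solution of $\alpha$ in a member of $\mathcal{V}$.
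\end{proof}

In view of Theorem \ref{thm:main}, one might expect each such function to be given by a term. The next example shows that this is false. In particular, the proof of Theorem \ref{thm:main} cannot be carried out one element of $B$ at a time.

\begin{example}\label{ex:dominion}
Let $\varphi(x_{1},x_{2},x_{3},y)$ say that there are $p,q,h$ with
\begin{gather*}
e\leq x_{1}\leq x_{3},\qquad e\leq h\leq x_{3},\qquad x_{3}=pq,\qquad p\wedge q=e,\\
y=x_{1}\wedge q,\qquad y^{h}\leq x_{2}\leq q.
\end{gather*}
We check that $\varphi$ defines a function in $\mathcal{LG}$. Suppose $y,p,q,h$ and $y',p',q',h'$ both satisfy these conditions for the same $\bar{x}$, and work in a faithful chain. As $p$ and $q$ have disjoint supports, $x_{3}$ acts as $q$ on $\supp q$. For $\omega\in\supp q$, the point $\omega h'^{-1}$ lies between $\omega q^{-1}$ and $\omega$, and so it is in $\supp q$. From $e\leq(y')^{h'}\leq q$ we get $(\supp y')h'\subseteq\supp q$, and therefore $\supp y'\subseteq\supp q$. Since $y'\leq x_{3}$, this gives $y'\leq q$. Thus $y'\leq x_{1}\wedge q=y$, and by symmetry $y=y'$.

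In $\mathbf{U}_{2}$, let $a$ add $1$ to $k_{1}$ when $k_{2}$ is even and fix the other points. Put $b:=a^{\tau_{2}}$ and $c:=\tau_{2}^{2}$. Then $\varphi(a,b,c,a)$ holds, with $p=e$, $q=c$ and $h=\tau_{2}$. The elements $a,b,c$ commute, and the products $a^{i}b^{j}c^{k}$ form a subalgebra $\mathbf{A}_{0}$. Let $\mathbf{L}$ be the additive group $\mathbb{Z}^{2}$ with our total order. The map
\[
\iota(a^{i}b^{j}c^{k}):=((i,k),(j,k))
\]
embeds $\mathbf{A}_{0}$ in $\mathbf{L}\times\mathbf{L}$. There $\varphi(\iota a,\iota b,\iota c,e)$ holds, with $p=((0,1),(0,0))$, $q=((0,0),(0,1))$ and $h=e$.

Now let $\mathbf{B}:=\mathbf{U}_{2}\times(\mathbf{L}\times\mathbf{L})\in\mathcal{N}$, and let $\mathbf{A}\leq\mathbf{B}$ be the graph of $\iota$. The function $[\varphi]^{\mathbf{B}}$ sends a triple from $A$ to $(a,e)$, which is not in $A$. So it is not given by a term. Any two homomorphisms from $\mathbf{B}$ that agree on $A$ agree on $(a,e)$ as well, and hence $\mathbf{A}$ is not an equalizer.
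\end{example}

\section{Finding epic subalgebras in the other varieties}\label{sec:other}

We now extend the example $2\mathbb{Z}\leq\mathbb{Z}$ to every nontrivial variety that does not contain $\mathcal{N}$. Roots need not be unique in such a variety. For instance, with $a$ as in Example \ref{ex:dominion}, the distinct elements $\tau_{2}$ and $\tau_{2}^{a}$ have the same square. We shall see, however, that roots of a suitable degree are unique at the bottom level of the highest wreath power that the variety contains.

\subsection{Towers}

The following equations describe the generators of $\mathbf{W}_{n}$.

\begin{defn}
For $n,N\geq1$, let $\theta_{n}^{N}(t_{1},\dots,t_{n})$ be the conjunction of $e\leq t_{1}\leq\dots\leq t_{n}$ and the equations
\[
t_{i}\wedge t_{i+1}^{-k}\,t_{i}\,t_{i+1}^{k}=e\qquad(1\leq i<n,\ 1\leq k\leq N).
\]
A tuple that satisfies $\theta_{n}^{N}$ for all $N$ is a \emph{tower}.
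\end{defn}

Inspecting supports shows that $(\tau_{1},\dots,\tau_{n})$ is a tower in $\mathbf{W}_{n}$. The next lemma is a form of the usual way of locating wreath products in ordered permutation groups (compare \cite{GHM}).

\begin{lem}\label{lem:tower}
If $(t_{1},\dots,t_{n})$ is a tower in $\mathbf{C}$ and $t_{1}\neq e$, then $\mathbf{W}_{n}$ is a homomorphic image of a subalgebra of $\mathbf{C}$.
\end{lem}

\begin{proof}
In a faithful $\mathbf{C}$-chain choose $\omega$ with $\omega t_{1}>\omega$. For $\bar{k}\in\mathbb{Z}^{n}$ define
\[
\pi(\bar{k}):=\omega t_{1}^{k_{1}}\cdots t_{n}^{k_{n}}.
\]
Put $\Delta_{0}:=\{\omega\}$, and for $j\geq1$ let $\Delta_{j}$ be the convex hull of $\{\omega t_{j}^{k}\mid k\in\mathbb{Z}\}$. Then $\Delta_{j}\subseteq\supp t_{j}$. As $e\leq t_{i}\leq t_{j}$ for $i\leq j$, each of $t_{1},\dots,t_{j}$ maps $\Delta_{j}$ onto itself. Therefore
\[
\omega t_{1}^{k_{1}}\cdots t_{j}^{k_{j}}\in\Delta_{j-1}t_{j}^{k_{j}}\qquad(1\leq j\leq n).
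\]
The tower equations give two further facts.
\begin{itemize}
\item The convex sets $\Delta_{j-1}t_{j}^{k}$, $k\in\mathbb{Z}$, are pairwise disjoint, and so they increase with $k$.
\item If $j\geq2$ and $k\neq0$, then $\Delta_{j-1}t_{j}^{k}$ is fixed pointwise by $t_{j-1}$, and hence by all $t_{i}$ with $i<j$.
\end{itemize}
By the first, $\pi$ is strictly increasing. We also have $\pi(\bar{k})t_{i}=\pi(\bar{k}\tau_{i})$. This is clear if $k_{j}=0$ for all $j>i$; otherwise apply the second fact to the last $j$ with $k_{j}\neq0$. So the subalgebra generated by $t_{1},\dots,t_{n}$ preserves the chain $\pi(\mathbb{Z}^{n})$, and restriction maps it onto a copy of $\mathbf{W}_{n}$.
\end{proof}

\subsection{Roots as definable functions}

For $n=1$, the claim in the next proof is familiar from the theory of quasi-representable varieties (see \cite{Rei,KM}). We need it at the bottom of an arbitrary tower.

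\begin{lem}\label{lem:roots}
Let $\mathcal{V}$ be a variety of $\ell$-groups, and suppose $\mathbf{W}_{n+1}\notin\mathcal{V}$, where $n\geq1$. There are $N,m\geq1$ such that
\[
\varphi(x_{1},\dots,x_{n},y):=\theta_{n}^{N}(y,x_{2},\dots,x_{n})\ \&\ y^{m+1}=x_{1}
\]
defines a function in $\mathcal{V}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tower}, every tower of length $n+1$ in a member of $\mathcal{V}$ begins with $e$. Compactness provides $N$ such that
\begin{equation}\label{eq:notower}
\mathcal{V}\vDash\theta_{n+1}^{N}(u,t_{1},\dots,t_{n})\rightarrow u=e.
\end{equation}
Put $m:=N!$, and let $\mathbf{C}\in\mathcal{V}$.

\begin{claim*}
If $\mathbf{C}\vDash\theta_{n}^{N}(y,x_{2},\dots,x_{n})$, then $y^{m}$ normalizes every minimal prime $P$ of $\mathbf{C}$.
\end{claim*}

Suppose $y^{m}$ does not normalize $P$. Then $y\notin P$, and for $1\leq k\leq N$ the minimal prime $Q:=y^{-k}Py^{k}$ is incomparable with $P$. Choose $v'\in Q\setminus P$ and $w'\in P\setminus Q$, both $\geq e$, and put
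\[
v:=v'(v'\wedge w')^{-1},\qquad w:=w'(v'\wedge w')^{-1}.
\]
Then $v\wedge w=e$. Since $v'\wedge w'\in P\cap Q$, we have $v\notin P$ and $w\notin Q$. As $P$ is prime, the element $u_{k}:=v\wedge y^{k}wy^{-k}\geq e$ lies outside $P$, and
\[
u_{k}\wedge y^{-k}u_{k}y^{k}\leq v\wedge w=e.
\]
Now $u:=y\wedge u_{1}\wedge\dots\wedge u_{N}$ lies outside $P$ and satisfies $\theta_{n+1}^{N}(u,y,x_{2},\dots,x_{n})$. This contradicts (\ref{eq:notower}) and proves the claim.

Suppose $\mathbf{C}\vDash\varphi(\bar{x},y)\ \&\ \varphi(\bar{x},z)$. Let $P$ be a minimal prime, and let $R$ be its normalizer. The order on the cosets of $P$ is invariant under left multiplication by $R$, so $R/P$ is a totally ordered group, and roots in it are unique. By the claim $y^{m},z^{m}\in R$, and $(y^{m})^{m+1}=x_{1}^{m}=(z^{m})^{m+1}$. Hence $y^{m}z^{-m}\in P$. This holds for all minimal primes, so $y^{m}=z^{m}$. Together with $y^{m+1}=z^{m+1}$, this yields $y=z$.
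\end{proof}

\begin{thm}\label{thm:classification}
Let $\mathcal{V}$ be a variety of $\ell$-groups. T.f.a.e.:
\begin{enumerate}
\item Every epimorphism of $\mathcal{V}$ is surjective.
\item Every epimorphism of $\mathcal{V}$ between finitely generated algebras is surjective.
\item $\mathcal{V}$ is the trivial variety, $\mathcal{N}$ or $\mathcal{LG}$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is obvious, and (3)$\Rightarrow$(1) follows from Theorem \ref{thm:main}.

(2)$\Rightarrow$(3). Suppose (3) fails. Since $\mathcal{V}$ is nontrivial, it contains $\mathbf{W}_{1}\cong\mathbb{Z}$. By Theorem \ref{thm:N}(1) it is properly contained in $\mathcal{N}$, so by Lemma \ref{lem:coherent} there is $n\geq1$ with $\mathbf{W}_{n}\in\mathcal{V}$ and $\mathbf{W}_{n+1}\notin\mathcal{V}$. Take $m$ and $\varphi$ from Lemma \ref{lem:roots}, and let $\mathbf{A}\leq\mathbf{W}_{n}$ be generated by $\tau_{1}^{m+1},\tau_{2},\dots,\tau_{n}$. We have
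\[
[\varphi]^{\mathbf{W}_{n}}(\tau_{1}^{m+1},\tau_{2},\dots,\tau_{n})=\tau_{1}.
\]
So two homomorphisms from $\mathbf{W}_{n}$ into a member of $\mathcal{V}$ that agree on $A$ agree on all the generators of $\mathbf{W}_{n}$. That is, $\mathbf{A}\leq_{e}\mathbf{W}_{n}$ in $\mathcal{V}$. The generators of $\mathbf{A}$, and hence all its elements, map the set $\{\bar{k}\in\mathbb{Z}^{n}\mid m+1\text{ divides }k_{1}\}$ onto itself. Since $\tau_{1}$ does not, $\mathbf{A}\neq\mathbf{W}_{n}$, and (2) fails.
\end{proof}

The three varieties in (3) are exactly the varieties of $\ell$-groups that are closed under extensions \cite{GHM}. Note also that Theorem \ref{thm:classification} and Example \ref{ex:dominion} together settle the stronger form of the question: only in the trivial variety of $\ell$-groups is every subalgebra an equalizer.

Finally, the classification can be applied effectively. The proof uses finite diagrams in the manner of Holland and McCleary \cite{HM}.

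\begin{cor}\label{cor:decidable}
There is an algorithm that, given a finite set $\Sigma$ of identities, decides whether the variety of $\ell$-groups defined by $\Sigma$ has surjective epimorphisms.
\end{cor}

\begin{proof}
By Theorems \ref{thm:classification} and \ref{thm:N}(1) and Lemma \ref{lem:coherent}, the answer is positive iff $\Sigma$ fails in $\mathbf{W}_{1}$ or holds in every $\mathbf{W}_{n}$. So it suffices to decide, for one identity, whether it holds in $\mathbf{W}_{1}$ and whether it holds in all $\mathbf{W}_{n}$.

Write the identity as $\bigvee_{i}\bigwedge_{j}w_{ij}=e$, with group words $w_{ij}$. Let $T$ be the set of initial segments of these words, including the empty word $\varepsilon$. By Lemma \ref{lem:coherent}, the identity fails in $\mathbf{W}_{n}$ iff there are points $\alpha_{w}\in\mathbb{Z}^{n}$, for $w\in T$, such that:
\begin{itemize}
\item for each variable $x$, the set
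\[
\{(\alpha_{w},\alpha_{wx})\mid wx\in T\}\cup\{(\alpha_{wx^{-1}},\alpha_{w})\mid wx^{-1}\in T\}
\]
is coherent;
\item $\max_{i}\min_{j}\alpha_{w_{ij}}\neq\alpha_{\varepsilon}$.
\end{itemize}
For fixed $n$ this is a first order sentence about $(\mathbb{Z},+,<)$, whose theory is decidable. Given such points, delete every coordinate that is not the last point of difference of some two of them. Both conditions are preserved, and at most $|T|^{2}$ coordinates remain. Hence only the values $n\leq|T|^{2}$ have to be tested.
\end{proof}

\end{document}
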